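\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{teor}[defn]{Theorem}
\newtheorem{lema}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rema}[defn]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\dem}{\noindent{\bf Proof: }}

\begin{document}

\title{{\bf On the completeness of compact Lorentzian manifolds with non-compact isometry group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We decide whether a compact Lorentzian manifold with non-compact isometry group must be geodesically complete. (1) This holds in dimension $n\leq 3$ by earlier work, but it fails for every $n\geq 4$. There are locally homogeneous examples with an ergodic isometry in which all timelike geodesics have length at most $\pi$. It also fails for isometric flows and for isometric actions of cocompact lattices of $O(1,d)$. (2) For manifolds with a partially hyperbolic isometry we find the exact obstruction. The isometry determines a smooth closed one-form, and the manifold is complete if and only if this form is exact.
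\end{abstract}

\section{Introduction}\label{s1}

A compact Lorentzian manifold, unlike a Riemannian one, may be geodesically incomplete, and it may have a non-compact isometry group. This paper deals with the relation between the two phenomena:
\begin{quote}
{\em Must a compact Lorentzian manifold with non-compact isometry group be geodesically complete?}
\end{quote}
We settle the question in every dimension (Theorems \ref{t3}, \ref{t4}). We also give a necessary and sufficient condition for completeness when some isometry is partially hyperbolic (Theorems \ref{t1}, \ref{t2}).

The known completeness theorems for compact Lorentzian manifolds rest on symmetry. They cover homogeneous manifolds (Marsden \cite{Ma}), constant curvature (Carri\`ere \cite{Ca}, Klingler \cite{Kl}), manifolds with a timelike conformal vector field (Romero and S\'anchez \cite{RS}), and those with a parallel lightlike vector field (Mehidi and Zeghib \cite{MZ}). Neither local homogeneity \cite{GL} nor a lightlike Killing field \cite{HM} is enough. Non-compactness of the isometry group is a very restrictive hypothesis. Zeghib \cite{Z1} proved that it produces a foliation by totally geodesic lightlike hypersurfaces. Frances \cite{Fr} classified the three-manifolds which satisfy it, and all of them are complete. In higher dimension, completeness is asserted in \cite[Theorem 1.2]{Z2} for analytic metrics which are somewhere warped products with a Lorentzian fibre of constant curvature and dimension at least three; we return to this in Remark \ref{rf}. To our knowledge, no incomplete manifold with non-compact isometry group has been exhibited before.

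\smallskip

The paper is organized as follows. Section \ref{s2} introduces {\em hyperbolic} isometries, that is, those which uniformly contract a lightlike line field $N^-$ and uniformly expand another one $N^+$. Any such isometry generates a non-compact closed group. Put $V=N^+\oplus N^-$ and $Q(v)=g(v^V,v^V)$, where $v^V$ is the orthogonal projection of $v$ on $V$. In Section \ref{s3} we prove:

\begin{teor}\label{t1}
Let $f$ be a hyperbolic isometry of a compact Lorentzian manifold $(M,g)$. Then $N^+$ and $N^-$ are smooth, and there is a smooth, closed, $f$-invariant one-form $\kappa$, vanishing on $V$, such that every geodesic $\gamma$ satisfies
\begin{equation}\label{eQ}
\frac{d}{ds}\,Q(\gamma')=\kappa(\gamma')\,Q(\gamma').
\end{equation}
\end{teor}
Section \ref{s4} shows that the cohomology class of $\kappa$ is the only obstruction to completeness.

\begin{teor}\label{t2}
In the situation of Theorem \ref{t1}:

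(1) If $\kappa$ is exact (in particular, if $b_1(M)=0$), then $(M,g)$ is complete.

(2) If $\kappa$ is not exact, then $(M,g)$ is timelike, lightlike and spacelike incomplete.
\end{teor}
In Section \ref{s5} we realize the obstruction by means of the units of a cubic field. This answers the question above. Part (1) of the next theorem is a consequence of \cite{Fr} and \cite{DZ}, and is included to show that part (2) is optimal.

\begin{teor}\label{t3}
(1) Every compact Lorentzian manifold of dimension $n\leq 3$ with non-compact isometry group is complete.

(2) For every $n\geq 4$ there is a compact, locally homogeneous Lorentzian $n$-manifold which has an ergodic hyperbolic isometry and is timelike, lightlike and spacelike incomplete. All its timelike geodesics have length at most $\pi$.
\end{teor}
Thus transitivity cannot be weakened to ergodicity in Marsden's theorem. Several natural stronger hypotheses do not restore completeness either.

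\begin{teor}\label{t4}
There are incomplete, compact, locally homogeneous Lorentzian $n$-manifolds of each of the following kinds:

(a) $n\geq 5$, with a parallel vector field whose flow is ergodic and not equicontinuous.

(b) $n=2d+3$, $d\geq 2$, with a discrete group of isometries isomorphic to a cocompact lattice of $O(1,d)$.

(c) $n=7$, with a Killing field whose flow has zero entropy and is not equicontinuous.
\end{teor}

\section{Preliminaries. Hyperbolic isometries}\label{s2}

Manifolds are connected, without boundary and of dimension $n\geq 2$. Metrics are $C^\infty$, of signature $(-,+,\dots,+)$, and ``complete'' means geodesically complete. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Integrals and ergodicity refer to the volume of $g$. On a compact manifold we fix an auxiliary Riemannian norm $\|\cdot\|$. Since $\Iso(M,g)$ acts properly on the frame bundle, it is non-compact exactly when the differentials of its elements are not uniformly bounded.

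\begin{defn}\label{d1}
{\rm An isometry $f$ of a compact Lorentzian manifold is {\em hyperbolic} if it preserves two continuous, everywhere distinct, lightlike line fields $N^+,N^-$ such that
$$
\|df^{j}|_{N^-}\|\leq C\lambda^j,\qquad \|df^{-j}|_{N^+}\|\leq C\lambda^j,\qquad \forall j\geq 0,
$$
for some constants $C>0$ and $0<\lambda<1$.}
\end{defn}
Until the end of Section \ref{s4}, $f$ is such an isometry. We put $E=V^\perp$ and decompose $v=v^++v^-+v^E$. The metric is positive definite on $E$, and we write $|\cdot|$ for the corresponding norm, which $df$ preserves. So $f$ is partially hyperbolic, with central bundle $E$.

We need one result from Lorentzian dynamics. The approximately stable set $AS(f)\subset TM$ consists of the limits of those sequences $v_j$ for which $df^j(v_j)$ is bounded.

\begin{teor}[{Zeghib \cite[Theorem 1.1]{Z1}}]\label{tz}
If an isometry $f$ of a compact Lorentzian manifold generates a group which is not relatively compact, then $AS(f)$ is a Lipschitz hyperplane field, tangent to a foliation by totally geodesic lightlike hypersurfaces.
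\end{teor}
In our case $(N^-)^\perp=N^-\oplus E$ is contained in $AS(f)$, and hence equal to it. Likewise $(N^+)^\perp=AS(f^{-1})$. Therefore $N^\pm$ and $E$ are Lipschitz, and $N^\pm$ is parallel along the leaves tangent to $(N^\pm)^\perp$.

Choose local Lipschitz sections $U$ of $N^+$ and $W$ of $N^-$ with $g(U,W)=1$. At a point of differentiability, $\nabla_XU$ is orthogonal to $U$, and its $E$-component vanishes when $g(X,U)=0$. The same holds for $W$. Thus, almost everywhere,
\begin{equation}\label{eUW}
\nabla_XU=\omega(X)U+g(X,U)\zeta_1,\qquad
\nabla_XW=-\omega(X)W+g(X,W)\zeta_2 ,
\end{equation}
for a local one-form $\omega$ and vectors $\zeta_1,\zeta_2\in E$. The $\zeta_i$ do not depend on the choice of $U,W$. So they are global, bounded, measurable, $f$-invariant sections of $E$. For a Lipschitz section $e$ of $E$ put $D_Xe=(\nabla_Xe)^E$. Then (\ref{eUW}) gives
\begin{equation}\label{ee}
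\nabla_Xe=D_Xe-g(X,U)g(\zeta_1,e)W-g(X,W)g(\zeta_2,e)U .
\end{equation}

The sets on which $g(v,v)$ and $Q(v)=2g(v,U)g(v,W)$ are bounded are not compact, but they are compact modulo $f$:

\begin{lema}\label{l1}
Let $b>0$ and $S_b=\{v\in TM: |g(v,v)|\leq b,\ |Q(v)|\leq b\}$.

(1) There is a compact set $K\subset TM$ such that each $v\in S_b$ has an iterate $df^j(v)$, $j\in\Z$, in $K$.

(2) If a smooth vector field on $TM$ is invariant under $df$, then each of its maximal integral curves contained in $S_b$ is defined on all of $\R$.
\end{lema}
\dem (1) The set $S_b$ is invariant. On it $|v^E|^2\leq 2b$ and, by compactness of $M$, $\|v^+\|\,\|v^-\|\leq C_0b$ for a constant $C_0$. If $v^+=0$, iterate forwards until $\|df^j(v^-)\|\leq 1$. Otherwise $\|df^j(v^+)\|$ tends to $0$ as $j\to-\infty$ and to $\infty$ as $j\to+\infty$. So for some $j$ it lies between $1$ and $\sup\|df\|$, and then $\|df^j(v^-)\|\leq C_0b$.

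(2) The integral curves through points of $K$ are defined on a common interval $(-\epsilon,\epsilon)$. By (1) and invariance, so are those through points of $S_b$. $\square$

\section{The closed one-form}\label{s3}

The regularity of $N^\pm$ will come from a version of Hopf's classical argument, together with a Riccati equation along $E$.

\begin{prop}\label{p1}
The bundles $N^\pm$, $E$ and the sections $\zeta_1,\zeta_2$ are smooth. For $X\in V$ and $e\in E$,
\begin{equation}\label{eV}
D_X\zeta_1=D_X\zeta_2=0,
\end{equation}
\begin{equation}\label{eR}
D_e\zeta_1=g(\zeta_1,e)\zeta_1+(R(e,W)U)^E,\qquad
D_e\zeta_2=g(\zeta_2,e)\zeta_2+(R(e,U)W)^E .
\end{equation}
\end{prop}
\dem For a Lipschitz vector field $X$ and a locally integrable one $Y$, define $\nabla_XY$ weakly, as the functional
$$
\eta\mapsto-\int\big(g(Y,\nabla_X\eta)+g(Y,\eta)\,{\rm div}X\big)
$$
on compactly supported Lipschitz vector fields $\eta$. It is continuous under $L^1_{loc}$ convergence of $Y$, and it agrees with the usual derivative when $Y$ is Lipschitz. Its $E$-component is, by definition, its restriction to sections $\eta$ of $E$.

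{\em Step 1: (\ref{eV}) holds weakly.} Let $\zeta$ be $\zeta_1$ or $\zeta_2$. Given $\epsilon>0$, take a Lipschitz section $\sigma$ of $E$ with $\int|\zeta-\sigma|<\epsilon$, and put $\sigma_j=df^{-j}\circ\sigma\circ f^j$. As $f$ preserves $\zeta$, the volume and $|\cdot|$, we still have $\int|\zeta-\sigma_j|<\epsilon$. As $f$ preserves $D$,
$$
|D_W\sigma_j|=|D_{df^j(W)}\sigma|\leq C_\sigma\lambda^j\|W\|
$$
almost everywhere. Thus $\zeta$ is an $L^1$ limit of Lipschitz sections whose $D_W$-derivatives tend to zero in $L^\infty_{loc}$. Hence $D_W\zeta=0$. Using $f^{-1}$ we get $D_U\zeta=0$.

{\em Step 2: (\ref{eR}) holds weakly.} Let $e$ be a Lipschitz section of $E$. The identity
$$
R(e,W)Y=\nabla_e\nabla_WY-\nabla_W\nabla_eY-\nabla_{[e,W]}Y
$$
holds almost everywhere for smooth $Y$. By approximation in $W^{1,1}_{loc}$, it holds weakly for $Y=U$. For a bounded function $h$, the definition gives $(\nabla_X(hU))^E=h(\nabla_XU)^E$. Now $\nabla_WU=\omega(W)U+\zeta_1$ and $\nabla_eU=\omega(e)U$, so
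$$
(\nabla_e\nabla_WU)^E=D_e\zeta_1,\qquad (\nabla_W\nabla_eU)^E=\omega(e)\zeta_1 .
$$
By (\ref{eUW}) and (\ref{ee}),
$$
(\nabla_{[e,W]}U)^E=g([e,W],U)\,\zeta_1=\big(g(\zeta_1,e)-\omega(e)\big)\zeta_1 .
$$
These three formulas give the first equation in (\ref{eR}). The second is symmetric.

{\em Step 3: smoothness.} Take a local Lipschitz orthonormal frame $(e_k)$ of $E$. By Steps 1 and 2, the functions $g(\zeta_i,e_k)$ have locally bounded weak derivatives along $U$, $W$ and all the $e_l$. Coordinate vector fields are Lipschitz combinations of these. So, after a change on a null set, the $\zeta_i$ are Lipschitz, and (\ref{eV}), (\ref{eR}) hold almost everywhere.

The tensor $P=U\otimes W$ is globally defined and Lipschitz, and
$$
\nabla_XP=g(X,U)\,\zeta_1\otimes W+g(X,W)\,U\otimes\zeta_2 .
$$
Here and in (\ref{ee}), (\ref{eR}), the fields $U,W$ enter only through $P$. Hence the covariant derivative of $(P,\zeta_1,\zeta_2)$ equals, almost everywhere, a polynomial in $(P,\zeta_1,\zeta_2)$ with smooth coefficients. This triple is therefore $C^1$ and, by induction, $C^\infty$. Finally, $P$ determines $N^\pm$ and $E$. $\square$

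\medskip

\noindent{\it Proof of Theorem \ref{t1}.} We may now take $U,W$ smooth. Put
$$
\kappa=g(\zeta_1+\zeta_2,\cdot).
$$
This form is smooth and invariant, and it vanishes on $V$. Along a geodesic, (\ref{eUW}) yields
$$
g(\gamma',U)'=\big(\omega(\gamma')+g(\zeta_1,\gamma')\big)g(\gamma',U),\qquad
g(\gamma',W)'=\big(-\omega(\gamma')+g(\zeta_2,\gamma')\big)g(\gamma',W),
$$
and (\ref{eQ}) follows. It remains to show that $d\kappa=0$.

For $X\in V$ and $e\in E$, we have $g(\nabla_X\zeta_i,e)=0$ by (\ref{eV}) and $g(\nabla_e\zeta_i,X)=0$ by (\ref{ee}). So $d\kappa(X,e)=0$.

For $e,e'\in E$, the curvature symmetry $g(R(e,W)U,e')=g(R(e',U)W,e)$ and (\ref{eR}) give
\begin{equation}\label{eS}
g(D_e\zeta_1,e')-g(D_{e'}\zeta_2,e)=g(\zeta_1,e)g(\zeta_1,e')-g(\zeta_2,e)g(\zeta_2,e').
\end{equation}
The right-hand side is symmetric in $e,e'$. Antisymmetrizing, we obtain $d\kappa(e,e')=0$.

Finally, let $\xi=[W,U]^E=\zeta_1-\zeta_2$, so that $d\kappa(W,U)=-\kappa(\xi)$. By (\ref{eV}), the function $|\xi|^2$ is annihilated by $U$ and $W$. It is then annihilated by $[W,U]$, and so by $\xi$. Taking $e=e'=\xi$ in (\ref{eS}),
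$$
0=g(D_\xi\xi,\xi)=g(\zeta_1,\xi)^2-g(\zeta_2,\xi)^2=|\xi|^2\kappa(\xi).
$$
Hence $\kappa(\xi)=0$ everywhere. $\square$

\begin{rema}{\rm
The form $\kappa$ is the mean curvature form of the plane field $V$. Its class is analogous to the \'Alvarez class of a Riemannian foliation \cite{AL}. However, $V$ need not be integrable: for the time-one map of the geodesic flow of a hyperbolic surface, it is a contact structure.
}\end{rema}

\section{Complete and incomplete geodesics}\label{s4}

{\it Proof of Theorem \ref{t2}(1).} If $\kappa=d\varphi$ on $M$, then $e^{-\varphi}Q(\gamma')$ is constant along each geodesic, by (\ref{eQ}). As $\varphi$ is bounded, $\gamma'$ stays in some $S_b$. Now apply Lemma \ref{l1}(2) to the geodesic vector field. $\square$

\medskip

For the rest of the section, assume that $\kappa$ is not exact. Its lift to the universal covering $\tilde M$ is $d\varphi$, and $\varphi:\tilde M\to\R$ is onto because $\kappa$ has a non-zero period. By (\ref{ee}), $E$ is integrable, with totally geodesic leaves. The leaves are complete Riemannian manifolds, since the unit sphere bundle of $E$ over $M$ is compact. Below, ``leaf'' means a leaf of $E$ in $\tilde M$. We first find mechanical trajectories in the leaves along which $\varphi$ grows arbitrarily much in bounded time, and then turn them into geodesics.

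\begin{lema}\label{l2}
There is $r>0$ such that every $x\in\tilde M$ can be joined, by a path of length at most $r$ in its leaf, to a point where $\varphi\leq\varphi(x)-1$.
\end{lema}
\dem Let $\psi_r(x)$ be the minimum of $\varphi$ on the closed ball of radius $r$ about $x$ in its leaf. By the Hopf--Rinow theorem,
$$
\psi_r(x)=\min\{\varphi(\exp_xv): v\in E_x,\ |v|\leq r\}.
$$
So $m_r=\psi_r-\varphi$ descends to a continuous $f$-invariant function on $M$. Such a function is constant on arcs tangent to $N^-$ or $N^+$, because it is uniformly continuous and iterates of $f$ or $f^{-1}$ shrink those arcs. The function $\varphi$ is constant on their lifts, and hence so is $\psi_r$. Moreover, if $x,x'$ are joined by a path of length $r'$ in a leaf, then $\psi_{r+r'}(x)\leq\psi_r(x')$.

As $TM=N^+\oplus N^-\oplus E$, any two points $x,x'\in\tilde M$ are joined by a finite chain of arcs, each tangent to one of the three bundles. If $r$ is the total length of the arcs tangent to $E$, the above gives $\psi_r(x)\leq\psi_0(x')=\varphi(x')$. Since $\varphi$ is not bounded below, the open sets $\{m_r<-1\}$ cover $M$. They increase with $r$, so one of them is all of $M$. $\square$

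\begin{lema}\label{l3}
Let $c\in\{-1,0,1\}$. There is $T>0$ such that, for each $k>0$, some leaf contains a curve $y:[0,T_k]\to\tilde M$ with $T_k\leq T$ and
\begin{equation}\label{eN}
\nabla_{y'}y'={\rm grad}\,e^{\varphi},\qquad |y'|^2=c+2e^{\varphi},\qquad
\varphi(y(0))=0,\qquad \varphi(y(T_k))=k .
\end{equation}
\end{lema}
\dem Take $x$ with $\varphi(x)=k$. On its leaf choose a smooth function $\rho\geq 1/2$ equal to $c+2e^\varphi$ on $\{\varphi\geq 0\}$. There we have $e^\varphi\leq\rho\leq 3e^\varphi$. The metric $\rho g$ on the leaf is complete. Let $\ell$ be the $\rho g$-distance to the closed set $\{\varphi\leq 0\}$, which is non-empty by Lemma \ref{l2}.

Put $\kappa_0=\max|\zeta_1+\zeta_2|$. From a point $z$ with $\varphi(z)>0$, follow the path of Lemma \ref{l2} until $\varphi$ first takes the value $\max\{\varphi(z)-1,0\}$. On this arc $0\leq\varphi\leq\varphi(z)+\kappa_0r$, so its $\rho g$-length is at most $\sqrt3\,r\,e^{(\varphi(z)+\kappa_0r)/2}$. Repeating the process and summing a geometric series, we get
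\begin{equation}\label{el}
\ell\leq C_1e^{\varphi/2}\quad\mbox{on }\{\varphi\geq 0\},\qquad
C_1=\frac{\sqrt3\,r\,e^{\kappa_0r/2}}{1-e^{-1/2}} .
\end{equation}

Let $y$ be a shortest $\rho g$-geodesic from $\{\varphi\leq 0\}$ to $x$. It starts on $\{\varphi=0\}$ and stays in $\{\varphi\geq 0\}$. Parametrize it so that $|y'|^2=\rho$. By the Maupertuis--Jacobi principle, it is a trajectory of energy $c/2$ for the potential $-e^\varphi$; that is, (\ref{eN}) holds. Along $y$, the function $\ell$ is the $\rho g$-arclength. So, by (\ref{el}),
$$
\frac{d\ell}{ds}=\rho\geq e^\varphi\geq\max\{1,\ell^2/C_1^2\}.
$$
Therefore $T_k\leq\int_0^\infty d\ell/\max\{1,\ell^2/C_1^2\}=2C_1$. $\square$

\begin{prop}\label{p2}
For $c$, $k$, $T_k$ as in Lemma \ref{l3}, there is a geodesic $\gamma_k:[0,T_k]\to M$ with
$$
g(\gamma_k',\gamma_k')=c,\qquad Q(\gamma_k'(0))=-2,\qquad Q(\gamma_k'(T_k))=-2e^k .
$$
\end{prop}
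\dem Identify $T\tilde M$ with $T^*\tilde M$ by means of $g$, and write $X_F$ for the Hamiltonian vector field of a function $F$. Consider
$$
H=\tfrac12\,g(v,v),\qquad J=\tfrac12\,e^{-\varphi}Q(v),\qquad
H_0=H-e^\varphi(J+1)=\tfrac12|v^E|^2-e^\varphi .
$$

{\em Step 1: the flow of $X_J$.} By (\ref{eQ}), $\{H,J\}=0$. The projection of $X_J$ to $\tilde M$ is $e^{-\varphi}v^V$, on which $d\varphi$ vanishes, so $\{\varphi,J\}=0$ too. Thus the flow $\Phi$ of $X_J$ preserves $H$, $J$, $\varphi$, and hence also $Q$, $H_0$ and $X_{H_0}$. The field $e^\varphi X_J=\frac12(X_Q-QX_\varphi)$ involves $\varphi$ only through $\kappa$, so it is the lift of a $df$-invariant vector field on $TM$. Since $\varphi$, $Q$, $H$ are constant on its orbits, Lemma \ref{l1}(2) shows that $\Phi$ is defined for all times.

{\em Step 2: the flow of $X_{H_0}$.} Take coordinates $(y^i,z^1,z^2)$ in which the leaves are given by $z=$ const. Then
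$$
H_0=\tfrac12\,h^{ij}(y,z)p_ip_j-e^{\varphi(y,z)},
$$
where $(h^{ij})$ is the inverse of the metric of the leaves and $p_i$ is conjugate to $y^i$. Along an orbit, $z$ is constant and $(y^i,p_i)$ obeys the first equation in (\ref{eN}), with $y'=v^E$. The momenta conjugate to $z$ do not occur in $H_0$, so they are obtained by a quadrature. Consequently, if $y$ is the curve of Lemma \ref{l3}, the orbit $v(s)$ of $X_{H_0}$ with
$$
v(0)=y'(0)+U-W
$$
is defined on $[0,T_k]$ and lies over $y$. Note that $Q(v(0))=-2$ and $g(v(0),v(0))=c$, and that $J=-1$ along the whole orbit.

{\em Step 3: composing the two flows.} On $\{J=-1\}$ we have $X_H=X_{H_0}+e^\varphi X_J$. By Step 1, the curve
$$
s\mapsto\Phi_{\sigma(s)}(v(s)),\qquad \sigma(s)=\int_0^se^{\varphi(y(s'))}\,ds',
$$
is then an integral curve of $X_H$, that is, the velocity of a geodesic. Along it $Q=-2e^{\varphi(y(s))}$. The projection of this geodesic to $M$ is the required $\gamma_k$. $\square$

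\medskip

\noindent{\it Proof of Theorem \ref{t2}(2).} Fix $c\in\{-1,0,1\}$. By Lemma \ref{l1}(1), after composing each $\gamma_k$ with a power of $f$, all the vectors $\gamma_k'(0)$ lie in one compact set $K\subset\{g(v,v)=c,\ Q(v)=-2\}$. Suppose that all geodesics of this causal character were complete. Then the image of $[0,T]\times K$ under the geodesic flow would be compact, and $Q$ would be bounded on it. This contradicts $Q(\gamma_k'(T_k))=-2e^k$. $\square$

\section{Incomplete manifolds with large isometry groups}\label{s5}

The geodesics of our examples can be studied directly, so the proofs in this section do not depend on Sections \ref{s3} and \ref{s4}. The first examples are mapping tori. Riemannian metrics of a similar shape were used for a different purpose by Matveev and Nikolayevsky \cite{MN}.

Let $\R^m=L\oplus F$, with a Lorentzian quadratic form $q$ on $L$ and a positive definite one $h$ on $F$. Let $\Lambda\subset\R^m$ be a lattice and $a>0$. On $\R^m\times\R$ consider
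\begin{equation}\label{eg}
g=dt^2+e^{2t}q+e^{-2at}h .
\end{equation}
This metric is homogeneous, being invariant under the translations of $\R^m$ and the maps $(x_L,x_F,t)\mapsto(e^{-\theta}x_L,e^{a\theta}x_F,t+\theta)$. Let ${\cal G}$ be the group of linear automorphisms $A$ which preserve $\Lambda$, $L$, $F$ and satisfy
$$
A^*q=e^{-2\tau(A)}q,\qquad A^*h=e^{2a\tau(A)}h
$$
for some $\tau(A)\in\R$. Each $A\in{\cal G}$ gives an isometry $\hat A(x,t)=(Ax,t+\tau(A))$. If $\tau(A)\neq 0$, the quotient $M_A$ of $\R^m\times\R$ by $\Lambda$ and $\hat A$ is a torus bundle over the circle. Every $B\in{\cal G}$ which commutes with $A$ induces an isometry of $M_A$.

\begin{lema}\label{l4}
Every timelike geodesic of $M_A$ has length at most $\pi$. Moreover, $M_A$ is lightlike and spacelike incomplete.
\end{lema}
\dem Along a geodesic of (\ref{eg}) with $g(\gamma',\gamma')=c$, the vector $e^{-2at}x_F'$ is constant and
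$t''=e^{2t}q(x_L')-ae^{-2at}h(x_F')$. So the positive function $w=e^t$ satisfies
$$
w''=(t''+t'^2)\,w=\big(c-(1+a)e^{-2at}h(x_F')\big)\,w .
$$
If $c=-1$, then $w''+w\leq 0$. The geodesic cannot be defined on $[0,\pi]$, because we would have $\int_0^\pi(w''+w)\sin s\,ds=w(0)+w(\pi)>0$.

If $c\in\{0,1\}$, take initial data with $t=0$, $t'=-2$, $x_F'=0$ and $q(x_L')=c-4$. Then $w=1-2s$ or $w=\cosh s-2\sinh s$, and both reach zero in finite time. $\square$

\medskip

\noindent{\it Proof of Theorem \ref{t3}(2).} We begin with $n=4$.

{\em Step 1: the manifold.} The polynomial $p(X)=X^3-3X+1$ is irreducible over $\mathbb{Q}$, with roots $\alpha_1\in(1,2)$, $\alpha_2\in(0,1)$, $\alpha_3\in(-2,-1)$. Let $\alpha$ be an abstract root. The three embeddings $u\mapsto(u_1,u_2,u_3)$ identify $\Z[\alpha]$ with a lattice $\Lambda\subset\R^3$. Take $q=2\,dx_1dx_2$, $h=dx_3^2$ and $a=2$, so that
$$
g=dt^2+2e^{2t}dx_1dx_2+e^{-4t}dx_3^2 .
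$$
A unit $u$ of $\Z[\alpha]$ with all $u_i>0$ has $u_1u_2u_3=1$. Hence ${\rm diag}(u_1,u_2,u_3)$ belongs to ${\cal G}$, with $\tau(u)=\frac12\log u_3$. Since $p(0)=1$ and $p(1)=-1$, both
$$
A=\alpha^2,\qquad B=(\alpha-1)^2
$$
are such units, and $\tau(A)\neq 0$. Let $M=M_A$, and let $f$ be the isometry induced by $B$. Lemma \ref{l4} gives the assertions on geodesics.

{\em Step 2: $f$ is hyperbolic.} Put $\beta(u)=\frac12\log(u_1/u_2)$, so that $u_1=e^{\beta-\tau}$ and $u_2=e^{-\beta-\tau}$. Let $\mu=\beta(A)/\tau(A)$. The lightlike vector fields
$$
U=e^{(\mu-1)t}\partial_{x_1},\qquad W=e^{-(\mu+1)t}\partial_{x_2}
$$
satisfy $\hat u_*U=e^{\nu(u)}U$ and $\hat u_*W=e^{-\nu(u)}W$, where $\nu=\beta-\mu\tau$. As $\nu(A)=0$, they descend to $M$. The vector $(\log A_1,\log A_2)$ has signs $(+,-)$, while $(\log B_1,\log B_2)$ has signs $(-,-)$. So these vectors are linearly independent, and $\nu(B)\neq 0$. Thus $f$ is hyperbolic, and $\Iso(M,g)$ is not compact.

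{\em Step 3: $f$ is ergodic.} By Step 2, $A$ and $B$ generate a group $\Delta\cong\Z^2$. The embeddings $u\mapsto u_i$ are injective. Hence $\Delta$ acts freely on the non-zero elements of the dual lattice $\Lambda^*$, and $\tau(A),\tau(B)$ are rationally independent.

The volume of $g$ is $dx\,dt$. Lift an invariant function in $L^2(M)$ and expand it as $\sum_{k\in\Lambda^*}c_k(t)e^{2\pi i\langle k,x\rangle}$. Invariance gives $c_{uk}(t)=c_k(t+\tau(u))$ for all $u\in\Delta$. So $I_k=\int_\R|c_k|^2dt$ is constant on $\Delta$-orbits. By Parseval's identity, the sum of the $I_k$ over representatives of the non-zero $\langle A\rangle$-orbits is finite. Each non-zero $\Delta$-orbit contains infinitely many $\langle A\rangle$-orbits, so $c_k=0$ for $k\neq 0$. Finally, $c_0$ has the two periods $\tau(A),\tau(B)$, and so it is constant.

For $n>4$, multiply $M$ by a flat Riemannian $(n-4)$-torus, and $f$ by an ergodic translation which shares with $f$ no eigenvalue other than $1$. Such translations exist because $f$ has only countably many eigenvalues. The product isometry is ergodic and hyperbolic. The incomplete geodesics of $M$ persist. A timelike geodesic of the product projects to a timelike geodesic of $M$ which is at least as long, so the bound $\pi$ persists too. $\square$

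\medskip

\noindent{\it Proof of Theorem \ref{t3}(1).} Multiplying by a circle if $n=2$, and passing to a finite covering, we may assume that $n=3$ and that $M$ is orientable and time-orientable. By Frances \cite[Theorems A and C]{Fr}, one of the following holds:

(i) The universal covering is $\R^3$ with the metric $dt^2+2a(t)\,du\,dv$ or $a(v)(dt^2+2\,du\,dv)$, where $a$ is a smooth, positive, periodic function.

(ii) $M$ is locally isometric to $\widetilde{PSL}(2,\R)$ with a left-invariant metric which is also invariant under ${\rm Ad}(\exp \theta Y)$, $\theta\in\R$, for some non-zero nilpotent or $\R$-split element $Y$.

For the first metric in (i), $au'$ and $av'$ are constant along a geodesic. So $u',v'$ are bounded, and then so is $t'$. For the second, $av'$ and $at'$ are constant, and $(au')'=\frac12\, g(\gamma',\gamma')\,\partial_v\log a$ is bounded. Both metrics are therefore complete.

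In case (ii) we use the theorem of Dumitrescu and Zeghib \cite{DZ}, which extends \cite{Ca,Kl}: a compact locally homogeneous Lorentzian three-manifold with non-compact local isotropy is a quotient of its model. If $b$ is the Killing form, the scalar product of the model is $b(I\cdot,\cdot)$, with $Ix=c_1x+c_2b(Y,x)Y$ and $I$ invertible. Euler's equation for geodesics reads
$$
(Ix)'=[Ix,x]=c_2\,b(Y,x)[Y,x].
$$
It implies that $b(Y,Ix)$, and hence $b(Y,x)$, is constant. Each solution thus satisfies a linear equation with constant coefficients, and is defined on $\R$. $\square$

\medskip

\noindent{\it Proof of Theorem \ref{t4}.} (a) Let $(M,g)$ and $f$ be as in Theorem \ref{t3}(2), in dimension $n-1$. The metric $g+d\theta^2$ on $M\times\R$ descends to the mapping torus of $f$. It is incomplete and locally homogeneous, and $\partial_\theta$ is parallel. The flow of $\partial_\theta$ is the suspension of $f$, so it is ergodic and not equicontinuous.

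(b) Let $x\mapsto\bar x$ be the conjugation of $\Z[\sqrt2]$. In (\ref{eg}) take $a=1$, $L=F=\R^{d+1}$ and
$$
q=-\sqrt2\,x_0^2+\sum_{i=1}^dx_i^2,\qquad h=\sqrt2\,x_0^2+\sum_{i=1}^dx_i^2,\qquad
\Lambda=\{(x,\bar x):x\in\Z[\sqrt2]^{d+1}\}.
$$
The unit $\varepsilon=3+2\sqrt2$ has $\bar\varepsilon=\varepsilon^{-1}$. So $A=(\varepsilon,\varepsilon^{-1})$ belongs to ${\cal G}$, with $\tau(A)=-\log\varepsilon$, and $M_A$ is incomplete by Lemma \ref{l4}. The group $O(q,\Z[\sqrt2])$ is a cocompact lattice of $O(q)\cong O(1,d)$ (see \cite{Bo}). It embeds in ${\cal G}$ by $B\mapsto(B,\bar B)$, with $\tau=0$, and it commutes with $A$. The induced isometries of $M_A$ fix the image of the origin, and their differential there restricts to $B$ on $L$. So they form a discrete subgroup isomorphic to the lattice.

(c) We use the nilmanifold of Smale's example \cite{Sm}. Let ${\cal H}$ be the real Heisenberg group, with matrix entries $x,y$ and central entry $z$. The matrices with entries in $\Z[\sqrt2]$, paired with their conjugates, form a cocompact lattice $\Gamma_0$ of ${\cal H}\times{\cal H}$. Let $G=({\cal H}\times{\cal H})\rtimes\R$ be the group whose Lie algebra has the non-zero brackets
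$$
[X_i,Y_i]=Z_i,\quad [T,Y_1]=Y_1,\quad [T,Z_1]=Z_1,\quad [T,Y_2]=-Y_2,\quad [T,Z_2]=-Z_2 .
$$
Conjugation by $\exp((\log\varepsilon)T)$ preserves $\Gamma_0$, on which it acts as $(x,y,z)\mapsto(x,\varepsilon y,\varepsilon z)$. So this element and $\Gamma_0$ generate a cocompact lattice $\Gamma\subset G$.

Put $X=X_1+Y_1$. Define a left-invariant Lorentzian metric by requiring that $T,Z_1$ be lightlike with $g(T,Z_1)=1$, and that $X,Y_1,X_2,Y_2,Z_2$ be orthonormal and orthogonal to $T,Z_1$. Then
$$
\ad_X(v)=g(v,Y_1)Z_1-g(v,Z_1)Y_1
$$
is skew-symmetric, so $X$ is a Killing field of $\Gamma\backslash G$. In the left-invariant frame, the differential of its flow at time $\theta$ is $\exp(-\theta\,\ad_X)$, which grows quadratically. Thus the flow has zero entropy and is not equicontinuous.

Finally, $[v,Z_1]=g(v,Z_1)Z_1$ for every left-invariant $v$. Along a geodesic, the function $w=g(\gamma',Z_1)$ therefore satisfies
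$$
w'=g(v,\nabla_vZ_1)=g(v,[v,Z_1])=w^2,
$$
where $v$ is the left-invariant extension of $\gamma'(s)$. So every geodesic not orthogonal to $Z_1$ is incomplete. $\square$

\begin{rema}\label{rf}{\rm
(1) In the four-dimensional example, $e^{2t}Q$ is constant along geodesics. Hence $\kappa=-2\,dt$, which is not exact on $M_A$, in agreement with Theorem \ref{t2}.

(2) The manifolds of Theorem \ref{t4}(b) are analytic. They are covered by warped products whose base is a hyperbolic space and whose fibre is Minkowski space of dimension $d+1\geq 3$. So the completeness assertion in \cite[Theorem 1.2]{Z2}, as stated in the arXiv version, needs an additional hypothesis. The base and the fibre are indeed complete. But deck transformations may act on a flat fibre by proper homotheties, and then the warping function does not descend to $M$.

(3) Theorem \ref{t2} requires a hyperbolic isometry. Theorem \ref{t4}(c) shows that incompleteness is also compatible with unipotent dynamics, but we do not give a criterion for that case.
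}\end{rema}

\end{document}
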